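\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\E}{{\rm E}}
\newcommand{\LL}{{\rm L}}
\newcommand{\DD}{{\rm D}}
\newcommand{\M}{{\rm M}}
\newcommand{\J}{{\rm J}}
\newcommand{\NA}{{\rm NA}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\DHm}{{\rm DH}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\QM}{{\rm QM}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\h}{{\mathfrak h}}

\begin{document}
\title[Weighted K-stability with non-abelian weights]{Weighted K-stability of log Fano pairs and spherical varieties with non-abelian weights}
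\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32Q20, 14M27; Secondary: 14J45, 32U15}
\keywords{Weighted K-stability, weighted soliton, moment polytope, spherical variety.}

\begin{abstract}
Let a connected reductive group $G$ act on a log Fano pair, and let $g$ be any positive continuous function on the moment polytope of $G$. We prove that the existence of a $g$-soliton, equivariant $g$-K-polystability and uniform $g$-stability are equivalent. Earlier results require $g$ to factor through the moment polytope of a torus. For spherical varieties we obtain the barycenter criterion of Li--Li--Wang for all weights, and we deduce that every $\mathbb Q$-Fano spherical variety carries a soliton for some polynomial weight. We also show that their $g$-modified Futaki invariant exists for all smooth weights on all $\mathbb Q$-Fano varieties.
\end{abstract}
\maketitle
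\tableofcontents

\section{Introduction}

Let $(X,D)$ be an $n$-dimensional complex log Fano pair, so that $(X,D)$ is klt and $L=-(K_X+D)$ is ample. Let $G$ be a connected reductive group acting on $(X,D)$, let $K$ be a maximal compact subgroup, and put $\mathfrak p=\sqrt{-1}\mathfrak k$. We always use the canonical linearization of $L$. A $K$-invariant K\"ahler form $\omega\in c_1(L)$ then has a moment map
$$\mm_\omega:X\to K\cdot\Delta_+\subset\mathfrak p^*,$$
where $\Delta_+$ is the moment polytope, a convex polytope in the dominant chamber. By a \emph{weight} we mean any positive continuous function $g$ on $\Delta_+$, regarded as a $K$-invariant function on $K\cdot\Delta_+$. It is \emph{smooth} if it extends to a smooth function on $\mathfrak p^*$. A \emph{$g$-soliton} is a $K$-invariant solution of
\begin{equation}\label{soliton}
{\rm Ric}(\omega)=\omega+[D]+dd^c\log g(\mm_\omega),\qquad dd^c=\tfrac{\sqrt{-1}}{2\pi}\partial\bar\partial,
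\end{equation}
in the sense of Definition \ref{def-soliton}.

When $G$ is a torus, \eqref{soliton} includes K\"ahler--Einstein metrics, K\"ahler--Ricci solitons and Mabuchi solitons. Its pluripotential theory is due to Berman--Witt Nystr\"om \cite{BWN}. Han--Li \cite{HL} proved that it is solvable exactly under uniform $g$-Ding stability. The passage from polystability to uniform stability rests on the finite generation theorem of Liu--Xu--Zhuang \cite{LXZ}; see \cite{BLXZ,Li21} for the weighted setting.

For a $\mathbb Q$-Fano $G$-spherical variety, Delcroix \cite{De} expressed K-polystability as a condition on a barycenter of $\Delta_+$. Li--Li--Wang \cite[Theorem 1.3]{LLW} proved that the $g$-weighted barycenter condition, uniform $g$-Ding stability, uniform $g$-K-stability and equivariant $g$-K-polystability are equivalent. See also \cite{DH} for horosymmetric manifolds and \cite{Yin} for a valuative approach. The theorem of \cite{LLW} has two hypotheses:
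\begin{itemize}
\item $X$ is spherical;
\item $g$ is pulled back from the moment polytope of a torus that commutes with $G$.
\end{itemize}
The second one is restrictive. On a compactification of a semisimple group, for instance, it allows only constant weights. In this paper we remove both.

\begin{thm}\label{main}
Let $(X,D)$ be a log Fano pair with an action of a connected reductive group $G$, and let $g$ be any weight on $\Delta_+$. Let $Z$ be a maximal torus of the group $\Aut_G(X,D)$ of automorphisms commuting with $G$, and set $\mathbb G=G\times Z$. The following are equivalent:
\begin{itemize}
\item[(1)] $(X,D)$ admits a $g$-soliton;
\item[(2)] $(X,D)$ is $\mathbb G$-uniformly $g$-Ding stable;
\item[(3)] $(X,D)$ is $\mathbb G$-uniformly $g$-K-stable;
\item[(4)] $(X,D)$ is $G$-equivariantly $g$-K-polystable;
\item[(5)] $(X,D)$ is $g$-K-polystable for $\mathbb G$-equivariant special test configurations;
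\item[(6)] $\beta_g(v)\geq0$ for every $\mathbb G$-invariant valuation $v$ of finite log discrepancy, with equality only if $v=\wt_\xi$ for some $\xi\in N_{\mathbb R}(Z)$.
\end{itemize}
A $g$-soliton has continuous potentials. If $g$ is smooth, it is a smooth K\"ahler metric on $X_{\rm reg}\setminus{\rm Supp}\,D$.
\end{thm}

The stability notions are defined in Section 2. For torus weights they are the usual ones. Note that $\mathbb G$-equivariant $g$-K-polystability lies between (4) and (5), so it may be added to the list.

Now let $X$ be spherical with open orbit $G/H$. As in \cite{LLW}, let $\mathcal V(G/H)$ be the valuation cone. Let $\kappa_P$ be the sum of the positive roots $\alpha$ that are not orthogonal to $\Delta_+$, and let $\pi(\lambda)=\prod\langle\alpha,\lambda\rangle$, the product being over the same roots.

\begin{thm}\label{spherical}
If $X$ is $G$-spherical, then for every weight $g$ on $\Delta_+$ the conditions of Theorem \ref{main} are equivalent to
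\begin{equation}\label{bar}
\mathbf b_g:=\frac{\int_{\Delta_+}\lambda\, g\pi\,d\lambda}{\int_{\Delta_+}g\pi\,d\lambda}\in\kappa_P+{\rm RelInt}(-\mathcal V(G/H))^\vee .
\end{equation}
\end{thm}

Every toric Fano manifold carries a K\"ahler--Ricci soliton \cite{WZ}. This fails for spherical manifolds: there are K-unstable Fano compactifications of semisimple groups \cite{De}, and no weight allowed in \cite{LLW} makes them stable. With non-abelian weights existence is restored.

\begin{coro}\label{always}
Every log Fano pair $(X,D)$ with $X$ $G$-spherical and $D$ $G$-invariant admits a $g$-soliton for some $K$-invariant polynomial $g$ that is positive on $\Delta_+$.
\end{coro}

The other two theorems of \cite{LLW} concern the $g$-modified Futaki invariant of a torus weight. Its existence is proved there when $g$ is a polynomial or $X$ is spherical. The case of a smooth central fibre is treated by Lahdili \cite{La}. None of these assumptions is needed.

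\begin{thm}\label{futaki}
Let a torus $T$ act on a $\mathbb Q$-Fano variety $X$, and let $g$ be a smooth function on its moment polytope. Then every $T$-equivariant normal test configuration has a $g$-modified Futaki invariant. If $g>0$ and $G$ commutes with $T$, then $G\times T$-equivariant $g$-modified K-polystability is equivalent to the conditions of Theorem \ref{main} for the group $G\times T$.
\end{thm}

Two tools of the torus theory are missing in our setting. First, the weighted Monge--Amp\`ere operator is constructed in \cite{BWN,HL} by methods specific to tori. We use instead the identity $\E_g+\E_{c-g}=c\,\E$, with $c\geq\max g$, to transfer properties of the usual energy $\E$ to $\E_g$. Second, there are too few $G$-invariant divisors to run the argument of \cite{LXZ} directly. We use invariant linear systems, as in Zhuang \cite{Zh}, and we factor highest weight vectors. The existence proof follows the variational scheme of \cite{BBJ}, using test curves as in Darvas--Zhang \cite{DZ}. Automorphisms are handled by a rigidity statement for rays, Proposition \ref{rigidity}.

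The paper is organized as follows. Section 2 defines the stability notions and Section 3 constructs the weighted Monge--Amp\`ere operator. In Section 4 we prove (5)$\Rightarrow$(6), and in Section 5 we show that (6) implies coercivity of the Ding functional. Section 6 completes the proofs of Theorems \ref{main}, \ref{spherical} and Corollary \ref{always}. Theorem \ref{futaki} is proved in Section 7, and smoothness of solitons in the Appendix.

\section{The notions of stability}

Throughout, $m$ runs over the multiples of a fixed sufficiently divisible integer $m_0$. Put $R_m={\rm H}^0(X,mL)$, $R=\bigoplus R_m$ and $V=L^n$. Let $U$ be the unipotent radical of a Borel subgroup $B\subset G$. We write $V_\lambda$ for the simple module of highest weight $\lambda$, and $R_{m,\lambda}\subset R_m$ for its isotypic component.

Let $A=A_{X,D}$ be the log discrepancy. It is lower semicontinuous on the space of valuations \cite{JM}. If $A(v)<\infty$, the maximal and expected vanishing orders $T(v)$ and $S(v)$ of \cite{BJ} satisfy
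\begin{equation}\label{TS}
T(v)\leq(n+1)S(v),\qquad T(v)\leq CA(v),
\end{equation}
with $C$ independent of $v$.

\subsection{The Duistermaat--Heckman measure}
We write metrics $\phi$ on $L$ additively and put $\omega_\phi=dd^c\phi$. The group acts on metrics by $\gamma\cdot\log|s|^2=\log|\gamma s|^2$. For $\phi$ smooth and $K$-invariant and $\xi\in\mathfrak p$, set
$$\langle\mm_\phi,\xi\rangle=\tfrac d{dt}\big|_{t=0}\exp(t\xi/2)\cdot\phi .$$
The same derivative on functions defines a real holomorphic vector field $\xi_X$, and
\begin{equation}\label{moment}
\langle\mm_{\phi+u},\xi\rangle=\langle\mm_\phi,\xi\rangle+\xi_Xu,\qquad \iota_{\xi_X}\omega_\phi=d^c\langle\mm_\phi,\xi\rangle .
\end{equation}
The following fact is classical.

\begin{lem}\label{DH}
Let $(X',L')$ be an $n$-dimensional polarized $G$-scheme with a $K$-invariant Fubini--Study metric $\phi$. For every continuous $K$-invariant function $f$ on $\mathfrak p^*$,
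$$\lim_{m\to\infty}\frac{n!}{m^n}\sum_\lambda f(\lambda/m)\dim{\rm H}^0(X',mL')_\lambda=\int_{[X']}f(\mm_\phi)\,\omega_\phi^n .$$
\end{lem}
\begin{proof}
For a torus acting on a variety see \cite{BWN}. The case of a scheme follows, since both sides are additive over the components of the cycle $[X']$. In general, apply the torus case to $e^{\langle\cdot,\xi\rangle}$ and a maximal torus whose Lie algebra contains $\xi$. By Kirillov's character formula, uniformly for bounded $\lambda/m$,
$${\rm tr}(e^{\xi/m}|V_\lambda)=(1+o(1))\dim V_\lambda\int_Ke^{\langle k\lambda/m,\xi\rangle}dk .$$
So the $K$-invariant measures on the left have uniformly bounded supports, and their Laplace transforms converge to that of the measure on the right.
\end{proof}

Let $\DHm$ be the resulting probability measure on $\Delta_+$ for $(X,L)$. We normalize $\int g\,d\DHm=1$ and put $g_-=\min g$, $g_+=\max g$. The energies defined below are linear in the weight, and we also use them for the unnormalized nonnegative functions $g-g_-$ and $g_+-g$. We drop the subscript when the weight is $1$.

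\subsection{The $g$-weighted non-Archimedean functionals}
An \emph{adapted basis} in degree $m$ is a basis $(s_i)$ of $R_m^U$ consisting of highest weight vectors. If $s_i$ has weight $\lambda_i$, put
\begin{equation}\label{ci}
c_i=\frac{g(\lambda_i/m)\dim V_{\lambda_i}}{m\dim R_m},\qquad\text{so that}\quad m\sum_ic_i\to1 .
\end{equation}
Let $\F$ be a $G$-invariant, multiplicative, linearly bounded filtration of $R$. Let $\E_{g,m}(\F)$ be the maximum of $\sum c_i\ord_\F(s_i)$ over adapted bases. It is attained when the basis of each $R_{m,\lambda}^U$ is compatible with $\F$. Set $\E_g^\NA(\F)=\lim\E_{g,m}(\F)$. This is increasing in $\F$. For the filtration of a $G$-invariant valuation $v$ with $A(v)<\infty$ we write $S_{g,m}(v)$ and $S_g(v)$, and we put
$$\beta_g(v)=A(v)-S_g(v).$$

\begin{lem}\label{uniform}
The limit $\E_g^\NA(\F)$ exists. Given $\epsilon>0$, for all large $m$ we have $S_{g,m}(v)\leq(1+\epsilon)S_g(v)$ for all $G$-invariant $v$ with $A(v)<\infty$.
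\end{lem}
\begin{proof}
We follow \cite{BC,BJ}. Let $\mathfrak v$ be a flag valuation on $X$ with values in $\mathbb Z^n$. The sets $\Sigma_m=\{(\lambda,\mathfrak v(s)):0\neq s\in R_{m,\lambda}^U\}$ form a graded semigroup, and $\Sigma_m$ has $\dim R^U_{m,\lambda}$ points over $\lambda$. The sets $\Sigma_m/m$ equidistribute in the associated convex body $\Sigma$ \cite{KK}.

The jumping numbers of $\F$ on $R^U_{m,\lambda}$ are the numbers $a_m(\lambda,\gamma)=\max\{\ord_\F(s):\mathfrak v(s)=\gamma\}$. They are superadditive, and define the concave transform $G_\F$ on $\Sigma$. We have $a_m(x)/m\leq G_\F(x/m)$, and the points $(x/m,a_m(x)/m)$ equidistribute on the graph of $G_\F$. By Weyl's formula, a fixed power of $m$ times $\dim V_\lambda$ equals $\pi(\lambda/m)+o(1)$, up to a constant factor. Hence $\E_{g,m}(\F)\to\int_\Sigma G_\F\,d\mu$, where $\mu$ is the probability measure proportional to $g\pi\,dx$.

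For a valuation we have $0\leq G_\F\leq T(v)$. Concave functions with values in $[0,1]$ are equi-Lipschitz on compact subsets of the relative interior of $\Sigma$, and $\mu$ does not charge the boundary. So $S_{g,m}(v)\leq S_g(v)+o(1)T(v)$ uniformly in $v$. We conclude by \eqref{TS} and $S_g\geq g_-S$.
\end{proof}

Let $(\mathcal X,\mathcal L)$ be a $G$-equivariant normal ample test configuration, with filtration $\F$; we refer to \cite{BHJ} for the basic facts. For $m$ sufficiently divisible put
$$\varphi_\F(v)=\tfrac1m\max_{0\neq s\in R_m}(\ord_\F(s)-v(s)).$$
Write $\mathcal X_0=\sum b_EE$, and set
$$v_E=b_E^{-1}\ord_E|_{\mathbb C(X)},\qquad c_E=\frac{b_E}V\int_Eg(\mm)\,\omega^n,$$
using any $K$-invariant Fubini--Study metric on $\mathcal L|_E$. By Lemma \ref{DH}, $c_E$ does not depend on the metric, and $\sum c_E=1$. Define
\begin{align*}
\DD_g^\NA(\F)&=\inf_v\,(A+\varphi_\F)(v)-\E_g^\NA(\F),\\
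\M_g^\NA(\F)&=\sum_Ec_E\,(A+\varphi_\F)(v_E)-\E_g^\NA(\F),\\
\J_g^\NA(\F)&=\sup_{m,\ 0\ne s\in R_m}\tfrac1m\ord_\F(s)-\E_g^\NA(\F).
\end{align*}
The second line is the usual expression ${\rm H}_g^\NA-{\rm I}_g^\NA+\J_g^\NA$. All three functionals are homogeneous under normalized base change, and
\begin{equation}\label{MD}
\M_g^\NA\geq\DD_g^\NA,\qquad g_-\J^\NA\leq\J_g^\NA\leq g_+\J^\NA .
\end{equation}

\subsection{Variants of stability}
A test configuration is a \emph{product} if, after a normalized base change and a shift, $\F$ is the weight filtration of a one-parameter subgroup of $\Aut(X,D)$. For $\xi\in N_{\mathbb R}(Z)$, the \emph{twist} $\F_\xi$ of a $\mathbb G$-invariant filtration adds $\langle\alpha,\xi\rangle$ to $\ord_\F$ on vectors of $Z$-weight $\alpha$. The valuation $\wt_\xi$ is the one whose filtration is a shift of the $\xi$-twist of the trivial filtration. In particular $\wt_0$ is the trivial valuation.

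\begin{defi}
The pair $(X,D)$ is $g$-K-polystable for a class of test configurations if $\M_g^\NA\geq0$ on this class, with equality only for products. It is $\mathbb G$-uniformly $g$-Ding stable if, for some $\epsilon>0$, all $\mathbb G$-equivariant test configurations satisfy
$$\DD_g^\NA(\F)\geq\epsilon\inf_{\xi\in N_{\mathbb R}(Z)}\J_g^\NA(\F_\xi).$$
Replacing $\DD_g^\NA$ by $\M_g^\NA$ defines $\mathbb G$-uniform $g$-K-stability.
\end{defi}

A prime divisor $E$ over $X$ is \emph{special} if $\gr_{\ord_E}R$ is finitely generated and defines a klt degeneration of $(X,D)$. If $E$ is invariant, the resulting special test configuration has $v_{\mathcal X_0}=\ord_E$ and $\varphi_\F(\ord_E)=0$. Hence $\M_g^\NA=\beta_g(\ord_E)$.

\begin{lem}\label{product}
Assume condition (5) of Theorem \ref{main}. Then $\beta_g(\ord_E)\geq0$ for every $\mathbb G$-invariant special divisor $E$, with equality only if $\ord_E=\wt_\xi$ for some $\xi\in N_{\mathbb R}(Z)$.
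\end{lem}
\begin{proof}
In the case of equality, a multiple of the filtration is, up to a shift, the weight filtration of a one-parameter subgroup $\rho$. Its stabilizer in $\Aut(X,D)$ is the semidirect product of a unipotent group and the centralizer of $\rho$. The stabilizer contains the image of $\mathbb G$, which is reductive. By Mostow's theorem we may conjugate $\rho$ in the stabilizer so that it commutes with $\mathbb G$. This does not change the filtration, and $\rho$ then lies in $Z$ by maximality.
\end{proof}

\section{The $g$-weighted Monge--Amp\`ere operator}

From now on all metrics and test functions are $K$-invariant, unless we say otherwise. Let $\mathcal H$ be the set of smooth strictly psh metrics on $L$, and $\mathcal E^1$ the set of psh metrics of finite energy. Fix a Fubini--Study metric $\phi_0\in\mathcal H$ that is also invariant under the compact torus of $Z$. Put $\MA(\phi)=V^{-1}\omega_\phi^n$, and let $\E$ be its primitive with $\E(\phi_0)=0$. A metric on $L$ defines a measure $e^{-\phi}$, and we set $\LL(\phi)=-\log\int_Xe^{-\phi}$. A \emph{psh path} is a family $\phi_t$ that is psh in $(x,z)$, where $t=-\log|z|^2$. We use the following known facts.
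\begin{itemize}
\item[(F1)] A psh metric on an ample line bundle over a projective variety is a decreasing limit of smooth strictly psh ones \cite{CGZ}. By averaging, invariance under a compact group can be kept.
\item[(F2)] The formula $d_1(\phi,\psi)=\E(\phi)+\E(\psi)-2\E(P(\min\{\phi,\psi\}))$, where $P$ is the psh envelope, defines a distance on $\mathcal E^1$. Bounded psh metrics are joined by bounded psh geodesics, along which $\E$ is affine. Also $\sup(\phi-\phi_0)\leq Cd_1(\phi,\phi_0)+C$ \cite{Da}.
\item[(F3)] For $\phi\in\mathcal E^1$ and $u$ continuous, $\frac d{dt}|_{t=0}\E(P(\phi+tu))=\int u\,\MA(\phi)$ \cite{BBGZ}.
\item[(F4)] The sets $\{\phi\leq\phi_0+C,\ \E(\phi)\geq-C\}$ are $L^1$-compact, and $\LL$ is continuous on them. Moreover $\LL$ is convex along bounded psh paths \cite{Bern,BBEGZ}.
\item[(F5)] If $\phi\in\mathcal E^1$ and $\MA(\phi)$ has $L^q$ density on a resolution for some $q>1$, then $\phi$ is continuous \cite{EGZ,CGZ}. The measure $e^{-\psi}$ has such a density for every $\psi\in\mathcal E^1$ \cite{BBEGZ}.
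\end{itemize}

Let $h\geq0$ be a continuous $K$-invariant function on $\mathfrak p^*$. For $\phi\in\mathcal H$ put $\MA_h(\phi)=h(\mm_\phi)\MA(\phi)$. By \eqref{moment}, $(\xi_Xw)\,\omega_\phi^n=n\,d\langle\mm_\phi,\xi\rangle\wedge d^cw\wedge\omega_\phi^{n-1}$. So for smooth $h$, the variation of $h(\mm_\phi)\omega_\phi^n$ in the direction $w$ is $n\,d(h(\mm_\phi)d^cw\wedge\omega_\phi^{n-1})$. This gives
\begin{equation}\label{variation}
\frac d{dt}\Big|_{t=0}\int u\,\MA_h(\phi+tw)=-\frac nV\int h(\mm_\phi)\,du\wedge d^cw\wedge\omega_\phi^{n-1},
\end{equation}
and the formula extends to continuous $h$ by uniform approximation.

Taking $u=1$ and using Lemma \ref{DH}, we get $\int\MA_h(\phi)=\int h\,d\DHm$ for all $\phi\in\mathcal H$. In particular only the values of $h$ on $\Delta_+$ matter. Since \eqref{variation} is symmetric in $u$ and $w$, the operator $\MA_h$ has a primitive $\E_h$ on $\mathcal H$ with $\E_h(\phi_0)=0$. It is increasing and concave. For a psh metric $\phi$ put
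$$\E_h(\phi)=\inf\{\E_h(\psi):\psi\in\mathcal H,\ \psi\geq\phi\}.$$
By Hartogs' lemma $\E_h$ is $L^1$-upper semicontinuous, hence continuous along decreasing sequences. By (F1) it remains concave and additive in $h$. In particular
\begin{equation}\label{sum}
\E_g+\E_{g_+-g}=g_+\E,\qquad \E_g=g_-\E+\E_{g-g_-}.
\end{equation}

\begin{prop}\label{energy}
\begin{itemize}
\item[(a)] If $\phi\leq\psi$ in $\mathcal E^1$, then
$$g_-d_1(\phi,\psi)\leq\E_g(\psi)-\E_g(\phi)\leq g_+d_1(\phi,\psi).$$
The functional $\E_g$ is $d_1$-Lipschitz. If $\phi_j\to\phi$ in $L^1$ and $\E_g(\phi_j)\to\E_g(\phi)>-\infty$, then $d_1(\phi_j,\phi)\to0$.
\item[(b)] $\E_g$ is convex along psh paths in $\mathcal E^1$, and affine along bounded geodesics.
\item[(c)] For $\phi\in\mathcal E^1$ there is a unique $K$-invariant probability measure $\MA_g(\phi)$ with
$$\frac d{dt}\Big|_{t=0}\E_g(P(\phi+tu))=\int u\,\MA_g(\phi)$$
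for all continuous $u$. It extends the operator on $\mathcal H$, is continuous along decreasing sequences, and satisfies $g_-\MA\leq\MA_g\leq g_+\MA$.
\item[(d)] If $\phi$ is continuous, then $\E_g(\psi)-\E_g(\phi)\leq\int(\psi-\phi)\MA_g(\phi)$ for all $\psi\in\mathcal E^1$. On an open subset of $X_{\rm reg}$ where $\phi$ is $C^1$, we have $\MA_g(\phi)=g(\mm_\phi)\MA(\phi)$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The inequalities follow from \eqref{sum} and monotonicity, and the Lipschitz bound then follows from (F2). For the last assertion, the metrics $\chi_j=(\sup_{k\geq j}\phi_k)^*$ decrease to $\phi$. So $d_1(\chi_j,\phi)\to0$, and $g_-d_1(\chi_j,\phi_j)\leq\E_g(\chi_j)-\E_g(\phi_j)\to0$.

(b) For a smooth psh path in $\mathcal H$, \eqref{variation} gives
$$\frac{d^2}{dt^2}\E_h(\phi_t)=\frac1V\int h(\mm_{\phi_t})\big(\ddot\phi_t\,\omega_{\phi_t}^n-n\,d\dot\phi_t\wedge d^c\dot\phi_t\wedge\omega_{\phi_t}^{n-1}\big)\geq0 .$$
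A general path is the decreasing limit of the paths $\max\{\phi_t,\phi_0-N\}$. So we may assume it is bounded on a bounded interval. Near each end, take its maximum with $\phi_0$ plus a steep affine function of $t$. This extends the path, without changing it on a given compact subinterval, to a psh metric on an ample bundle $L\boxtimes\mathcal O(N')$ over $X\times\mathbb P^1$. Now (F1) for $K\times S^1$ gives the convexity of $\E_h$. Along a bounded geodesic the convex functions $\E_g$ and $\E_{g_+-g}$ have an affine sum, so both are affine.

(c) The function $u\mapsto\E_h(P(\phi+u))$ is concave and increasing. Its one-sided directional derivative at $0$ is therefore superadditive and positively homogeneous. For $h=g$ and $h=g_+-g$, the sum of these two derivatives is linear, by \eqref{sum} and (F3). Hence each of them is linear, and is given by a positive measure. The bounds follow from \eqref{sum}, and the total mass from $\E_g(\phi+c)=\E_g(\phi)+c$.

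If $\phi\in\mathcal H$ and $u$ is smooth, then $P(\phi+tu)=\phi+tu$ for small $t$, so we recover the original operator. If $\phi_j\downarrow\phi$, then $P(\phi_j+tu)\downarrow P(\phi+tu)$. The concave functions $t\mapsto\E_g(P(\phi_j+tu))$ thus converge pointwise, and so do their derivatives at $0$.

(d) For $\psi\in\mathcal H$ the inequality follows from (c) and concavity, with $u=\psi-\phi$. The general case follows from (F1).

For the second assertion take $\phi_j\downarrow\phi$ with $\phi_j\in\mathcal H$. The convergence is uniform by Dini's theorem. Since $\exp(t\xi/2)\cdot\phi_j$ is a psh path, it is pointwise convex in $t$. So $\langle\mm_{\phi_j},\xi\rangle$ lies between the difference quotients at $-t$ and $t$. It follows that $\mm_{\phi_j}\to\mm_\phi$ locally uniformly where $\phi$ is $C^1$. Now pass to the limit in $\MA_g(\phi_j)=g(\mm_{\phi_j})\MA(\phi_j)$.
\end{proof}

\begin{defi}\label{def-soliton}
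A $g$-soliton is a metric $\phi\in\mathcal E^1$ with $\MA_g(\phi)=e^{-\phi}/\int_Xe^{-\phi}$. The $g$-weighted Ding functional is $\DD_g=\LL-\E_g$.
\end{defi}

A $g$-soliton is continuous by (F5), since $\MA\leq g_-^{-1}\MA_g$.

Let $\F$ be a $G$-invariant $\mathbb Z$-filtration generated in degree $m$. Choose a $K$-invariant Hermitian product on $R_m$ and an orthonormal basis $(e_i)$ compatible with $\F$. The \emph{Fubini--Study path} of $\F$ is
$$\phi^\F_t=\frac1m\log\sum_ie^{t\,\ord_\F(e_i)}|e_i|^2 .$$
It is $K$-invariant, because the orthogonal splitting of $\F$ is $G$-stable.

\begin{lem}\label{slope}
We have $\E_g(\phi^\F_t)/t\to\E_g^\NA(\F)$ as $t\to\infty$. If $\F$ comes from a normal test configuration, then $\DD_g(\phi_t^\F)/t\to\DD_g^\NA(\F)$.
\end{lem}
\begin{proof}
The splitting defines a $\mathbb C^*$-action on $\mathbb P(R_m^*)$ commuting with $G$. Let $\theta$ be its Hamiltonian. Then $\frac d{dt}\E_g(\phi_t^\F)=V^{-1}\int_{X_t}\theta\,g(\mm)\,\omega^n$, where $X_t$ is the translate of $X$ and the integrand is a fixed continuous form on $\mathbb P(R_m^*)$. The cycles $X_t$ converge to $[{\rm Proj}\,\gr_\F R]$. By Lemma \ref{DH} for $G\times\mathbb C^*$, the limit of the integrals is $\E_g^\NA(\F)$. The slope of $\LL$ is $\inf(A+\varphi_\F)$ by \cite{Be,BHJ}.
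\end{proof}

\section{From special test configurations to all valuations}

In this section and the next we replace $G$ by $\mathbb G$, and $g$ by its pull-back to the moment polytope of $\mathbb G$. This does not change any of the above functionals on $\mathbb G$-invariant objects. Thus $Z$ is now a central torus of $G$, and ``invariant'' means $G$-invariant.

\begin{prop}\label{valuative}
In Theorem \ref{main}, (5) implies (6).
\end{prop}

A \emph{complement} is an effective $\mathbb Q$-divisor $\Gamma\sim_{\mathbb Q}L$ such that $(X,D+\Gamma)$ is lc. We use four known results.
\begin{itemize}
\item[(A1)] \cite[Theorem 1.1]{Xu} A finite log canonical threshold of a graded sequence of ideals on a klt pair is computed by a quasi-monomial valuation.
\item[(A2)] \cite[Proposition 3.15]{BJ} If $v\leq w$ have finite log discrepancy and $S(v)=S(w)$, then $v=w$.
\item[(A3)] \cite[Lemma 3.2]{LXZ} Let $X'$ be $\mathbb Q$-factorial of Fano type, $D'$ an effective $\mathbb Q$-divisor and $E'$ a reduced divisor. There is $\epsilon>0$, depending only on $\dim X'$ and the coefficients of $D'$, with the following property. If some lc Calabi--Yau boundary on $X'$ dominates $D'+(1-\epsilon)E'$, then some lc Calabi--Yau boundary dominates $D'+E'$.
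\item[(A4)] \cite[Theorem 4.2]{LXZ} Let $(Y,E)$ be a log smooth model over $(X,D)$. Let $\Gamma$ be a complement whose strict transform on $Y$ dominates an effective ample $\mathbb Q$-divisor containing no stratum of $E$. If $v\in\QM(Y,E)$ is an lc place of $(X,D+\Gamma)$, then $\gr_vR$ is finitely generated and defines a klt degeneration.
\end{itemize}

\subsection{Invariant linear systems}
For a subspace $W\subset R_m$ put $w(W)=\min_{s\in W}w(s)$. Let $\langle Gs\rangle$ be the submodule generated by $s$. If $w$ is invariant, then $w(\langle Gs\rangle)=w(s)$.

\begin{lem}\label{average}
For any valuation $w$, the formula $\bar w(s)=w(\langle Gs\rangle)$ defines an invariant valuation with $A(\bar w)\leq A(w)$. If $w$ is quasi-monomial, so is $\bar w$.
\end{lem}
\begin{proof}
For each $s$ we have $\bar w(s)=w(\gamma s)$ for all $\gamma$ in a dense open subset of $G$. So $\bar w$ is the limit of the translates of $w$ along the filter of dense open subsets. Hence it is a valuation, and $A(\bar w)\leq A(w)$ by lower semicontinuity. It is also the restriction, through the action map $G\times X\to X$, of the Gauss extension of $w$ to $\mathbb C(G\times X)$. Gauss extensions and restrictions of Abhyankar valuations are Abhyankar, and these are the quasi-monomial valuations.
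\end{proof}

A \emph{system} is a formal sum $\h=\sum a_iW_i$, where $a_i\in\mathbb Q_{\geq0}$ and the $W_i\subset R_{m_i}$ are nonzero submodules. Put $\deg\h=\sum a_im_i$ and $w(\h)=\sum a_iw(W_i)$. We call $\h$ \emph{lc} if $w(\h)\leq A(w)$ for all $w$. By Lemma \ref{average} it suffices to check this for invariant $w$.

An lc system of degree at most $1$ gives a complement $\Gamma$ with $w(\Gamma)\geq w(\h)$ for all $w$. Indeed, add a multiple of $R_{m_0}$ to reach degree $1$, replace each module by the average of many general members, and apply Bertini's theorem on a log resolution. If $\h$ contains $\sigma W$ with $\sigma\leq1$, we can arrange that $\Gamma\geq\sigma\Theta$ for a general member $\Theta$ of $W$.

Our equivariant log resolutions $p:Y\to X$ are compositions of blow-ups along invariant centres. So there is an invariant effective exceptional divisor $\Xi$ such that $kp^*L-\Xi$ is very ample for some $k$. Put $W_Y={\rm H}^0(Y,kp^*L-\Xi)\subset R_k$. A complement containing a positive multiple of a general member of $W_Y$ satisfies the hypothesis of (A4).

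\subsection{Proof of Proposition \ref{valuative}}
Assume (5).

\emph{Step 1. We have $\beta_g\geq0$.} Suppose that $(1+3\epsilon)A(v)<S_g(v)$ for an invariant $v$ and some $\epsilon>0$. Take $m$ large, an adapted basis $(s_i)$ compatible with $v$, and rational numbers $c_i'$ slightly smaller than the $c_i$ of \eqref{ci}. By Lemma \ref{uniform}, the system $\h=\sum c_i'\langle Gs_i\rangle$ satisfies
$$\deg\h\leq1+\epsilon,\qquad v(\h)>(1+3\epsilon)A(v),\qquad w(\h)\leq(1+\epsilon)S_g(w)$$
for all invariant $w$ of finite log discrepancy. Let $Y$ be an equivariant log resolution of $(X,D)$ and of the base ideals of $\h$. By \eqref{TS}, $w(W_Y)\leq CS_g(w)$. So for small rational $\sigma>0$, the system $\h'=\h+\sigma W_Y$ has degree at most $1+2\epsilon$ and satisfies $w(\h')\leq(1+2\epsilon)S_g(w)$.

The log canonical threshold $c$ of $\h'$ is less than $(1+3\epsilon)^{-1}$. It is computed by a component $E$ of the base divisor on $Y$, which is invariant. The system $c\h'$ is lc of degree less than $1$, so $E$ is special by (A4). But $A(\ord_E)=c\,\ord_E(\h')<S_g(\ord_E)$, which contradicts Lemma \ref{product}.

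In the remaining steps, $v$ is a nontrivial invariant valuation with $\beta_g(v)=0$.

\emph{Step 2. The valuation $v$ is quasi-monomial.} Apply (A1) to the valuation ideals $\mathfrak a_\bullet(v)$, whose threshold is at most $A(v)$. We get a quasi-monomial $w$ with $w(\mathfrak a_\bullet(v))=1$ and $A(w)\leq A(v)$. Then $w\geq v$, and so $\bar w\geq v$. By Step 1 and Lemma \ref{average},
$$S_g(\bar w)\leq A(\bar w)\leq A(v)=S_g(v).$$
Since $S_{g-g_-}$ is increasing, this forces $S(\bar w)=S(v)$. Hence $v=\bar w$ by (A2).

\emph{Step 3. For each nonzero submodule $W\subset R_k$, the valuation $v$ is an lc place of a complement containing a positive multiple of a general member of $W$.} This is an equivariant version of \cite[Lemma 3.1]{LXZ}.

Choose a highest weight vector $s\in W$ with $v(s)=v(W)$. Two filtrations of a vector space have a common compatible basis, a device taken from \cite{AZ}. So there is an adapted basis $(s_i)$ in degree $m$ that is compatible both with $v$ and with divisibility by powers of $s$. Write $s_i=s^{k_i}t_i$ with $k_i$ maximal. Each $t_i$ is a highest weight vector, since $R$ is a domain.

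Let $l=\lfloor m/2k\rfloor$. Multiplication by $s^l$ embeds $R^U_{m-kl}$ into $R^U_m$, and adding a dominant weight to $\lambda$ does not decrease $\dim V_\lambda$. Therefore, for large $m$,
$$\sum_ic_ik_i\geq g_-\frac{l\dim R_{m-kl}}{m\dim R_m}\geq2\sigma,$$
where $\sigma\in\mathbb Q\cap(0,1)$ is independent of $m$.

By Lemma \ref{uniform} and Step 1 we can choose rational $c_i'$, with $c_i'/c_i\to1$ uniformly as $m\to\infty$, such that $\sum c_i'\langle Gs_i\rangle$ is lc of degree at most $1$. Consider
$$\h_m=\Big(\sum_ic_i'k_i\Big)W+\sum_ic_i'\langle Gt_i\rangle .$$
It has the same degree. For invariant $w$ we have $w(\h_m)\leq\sum c_i'w(s_i)$, with equality for $w=v$. So $\h_m$ is lc, and $v(\h_m)\to S_g(v)=A(v)$. We obtain complements $\Gamma_m\geq\sigma\Theta_m$, with $\Theta_m$ general in $W$, such that the functions $A_m=A_{X,D+\Gamma_m}$ satisfy $A_m(v)\to0$.

Write $v$ as a point with $\mathbb Q$-linearly independent coordinates in a cone $\mathbb R_{\geq0}^r$ of monomial valuations on a log smooth model. On this cone $A_m$ is convex and homogeneous, and $0\leq A_m\leq A$. So the $A_m$ are equi-Lipschitz on a conic neighbourhood of $v$. For any $\eta>0$, Diophantine approximation \cite[Lemma 2.7]{LX} gives nonzero integral vectors $w_j$ and numbers $q_j>0$ such that $|w_j-q_jv|<\eta$ and $v$ lies in the cone spanned by the $w_j$. Then $A_m(w_j)\leq q_jA_m(v)+C\eta$.

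Each $w_j$ is a positive integral multiple of some $\ord_{E_j}$. Take $\eta$ small and then $m$ large. We get $A_m(\ord_{E_j})<\epsilon$, where $\epsilon<1$ is the constant of (A3) for the coefficients of $D+\sigma\Theta_m$. These coefficients do not depend on $m$.

For small $\delta>0$ the pair $(X,D+(1-\delta)\Gamma_m)$ is log Fano, and the $E_j$ have log discrepancy less than $1$ for it. By \cite{BCHM} there is a $\mathbb Q$-factorial model $X'\to X$ of Fano type that extracts exactly the exceptional $E_j$. Let $D'$ be the strict transform of $D+\sigma\Theta_m$ with the $E_j$ removed. The crepant pull-back of $D+\Gamma_m$ dominates $D'+(1-\epsilon)\sum E_j$. Apply (A3) and push forward to $X$. This gives a complement $\Gamma\geq\sigma\Theta_m$ having all the $E_j$ as lc places. By convexity, $v$ is an lc place too.

\emph{Step 4. The ring $\gr_vR$ is finitely generated.} By Step 3, $v$ is an lc place of some complement $\frac1m{\rm div}(s)$. Then $\frac1m\langle Gs\rangle$ is an lc system with $v$ as an lc place. On an equivariant log resolution $Y$ of its base ideal we therefore have $v\in\QM(Y,E)$, with $E$ an invariant snc divisor \cite[Corollary 5.4]{JM}. Since $G$ is connected, all valuations in $\QM(Y,E)$ are invariant. Apply Step 3 again with $W=W_Y$, and call the resulting complement $\Gamma$. Now (A4) applies.

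\emph{Step 5. Conclusion.} Consider the cone of $\QM(Y,E)$ that contains $v$ in its relative interior. Let $\Lambda$ be the smallest rational subspace of its span that contains $v$. Every rational piecewise linear function on $\Lambda$ is linear near $v$. In particular $A_{X,D+\Gamma}$ is linear and nonnegative near $v$ in $\Lambda$. It vanishes at $v$, so it vanishes near $v$. By (A4), the rational points of $\Lambda$ near $v$ are multiples of invariant special divisors.

The ring $\gr_v(R^U)=(\gr_vR)^U$ is finitely generated, by Step 4 and the Had\v ziev--Grosshans theorem. Choose highest weight vectors $f_1,\dots,f_N\in R$ whose initial forms generate it. In each degree $m$ there is an adapted basis $(s_i)$, compatible with $v$, that consists of monomials in the $f_j$. Then $\sum c_iw(s_i)=\sum_ja_{j,m}w(f_j)$, with bounded coefficients $a_{j,m}\geq0$ independent of $w$. Passing to a subsequence, we get a function $\ell(w)=\sum a_jw(f_j)$ with
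$$\ell(w)\leq S_g(w)\leq A(w)\quad\text{on }\QM(Y,E),\qquad\ell(v)=A(v).$$
Both $\ell$ and $A$ are linear near $v$ in $\Lambda$, so they agree there. Hence $\beta_g=0$ near $v$ in $\Lambda$.

By Lemma \ref{product}, $v$ is a limit of valuations $\wt_{\xi_j}$. The values of $\wt_\xi$ on $Z$-semi-invariant rational functions determine $\xi$ linearly. So $\xi_j$ converges to some $\xi$, and $v=\wt_\xi$. \qed

\section{Coercivity of the $g$-weighted Ding functional}

\subsection{Rays and test curves}
A \emph{ray} is a psh path $(\phi_t)_{t>0}$ in $\mathcal E^1$ such that $\phi_t\leq\phi_0+Ct$ and $d_1(\phi_t,\phi_0)\to0$ as $t\to0$. Put $\E_g'(\phi)=\lim_{t\to\infty}\E_g(\phi_t)/t$. By convexity,
\begin{equation}\label{below}
\E_g(\phi_t)\leq t\,\E_g'(\phi).
\end{equation}
The Legendre transform $\hat\phi_\tau=\inf_{t>0}(\phi_t-t\tau)\leq\phi_0$ is concave and decreasing in $\tau$. There is $\tau^+\in\mathbb R$ such that $\hat\phi_\tau$ is psh for $\tau<\tau^+$ and is $-\infty$ for $\tau>\tau^+$. We have $\phi_t=\sup_\tau(\hat\phi_\tau+t\tau)$. The Ross--Witt Nystr\"om correspondence, in the form of \cite[Section 3]{DZ}, gives
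\begin{equation}\label{RWN}
\E'(\phi)\leq\tau^++\int_{-\infty}^{\tau^+}\Big(\int_X\MA(\hat\phi_\tau)-1\Big)d\tau .
\end{equation}
Indeed, the right side is the slope of $\E$ along the geodesic ray defined by the envelopes $P[\hat\phi_\tau]$, and that ray lies above $\phi$.

Fix an equivariant log resolution $p:Y\to X$. As $(X,D)$ is klt, $A_Y\leq CA$. Let $\psi$ be a psh metric on $L$, not necessarily invariant. For a divisorial valuation $w$ let $w(\psi)$ be the generic Lelong number, normalized by $w(\log|s|^2)=w(s)$. The multiplier ideals on $Y$ satisfy
\begin{gather}
w(\mathcal J(m\psi))\leq m\,w(\psi)\leq w(\mathcal J(m\psi))+CA(w),\label{mult}\\
\liminf_{m\to\infty}\frac{n!}{Vm^n}h^0(Y,mp^*L\otimes\mathcal J(m\psi))\geq\int_X\MA(\psi);\label{DX}
\end{gather}
see \cite[Appendix B]{BBJ} and \cite[Theorem 1.1]{DX}. Finally, by \cite[Theorem 2.3]{DZ},
\begin{equation}\label{integr}
\int_Xe^{-\psi}=\infty\quad\Longrightarrow\quad\sup_{w\ \rm divisorial}\frac{w(\psi)}{A(w)}\geq1 .
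\end{equation}
We write $\vol(w\geq x)=\lim\dim\{s\in R_m:w(s)\geq mx\}/\dim R_m$, so that $S(w)=\int_0^\infty\vol(w\geq x)\,dx$.

\begin{lem}\label{find}
Let $\phi$ be a ray with $\LL(\phi_t)\leq\ell t+C$, where $\ell\in\mathbb R$. Then there are invariant valuations $v_j$, each divisorial or trivial, with $A(v_j)$ bounded, and numbers $\epsilon_j\to0$, such that
$$v_j(\hat\phi_\tau)\geq\tau-\ell+A(v_j)-\epsilon_j\qquad\text{for all }\tau<\tau^+ .$$
\end{lem}
\begin{proof}
If $\tau^+\leq\ell$, take the trivial valuation. Assume $\tau^+>\ell$.

Let $w$ be divisorial. Take an Okounkov body of $L$ whose first coordinate is $w$, and contract it with ratio $x/T(w)$ towards a point where this coordinate vanishes. This shows that $\vol(w\geq x)\leq1-(x/T(w))^n$ for $0\leq x\leq T(w)$. By \eqref{mult} and \eqref{DX}, $\int\MA(\hat\phi_\tau)\leq\vol(w\geq x)$ for all $x<w(\hat\phi_\tau)$. By \eqref{RWN} these masses tend to $1$ as $\tau\to-\infty$. Using \eqref{TS}, we find $\tau_0<\ell$ such that
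$$w(\hat\phi_{\tau_0})\leq\tfrac12A(w)\qquad\text{for all divisorial }w .$$

Fix $\tau_1\in(\ell,\tau^+)$ and $\delta\in(0,\frac14)$, and put $\psi=\hat\phi_{\tau_1}$. Since $\phi_t\geq\psi+t\tau_1$, the bound on $\LL(\phi_t)$ forces $\int e^{-\psi}=\infty$. By \eqref{integr} and \eqref{mult}, for large $m$ some divisorial $w$ satisfies $w(\mathcal J(m\psi))>m(1-\delta)A(w)$. The ideal $\mathcal J(m\psi)$ is $K$-invariant, hence $G$-invariant. Its threshold is computed on an equivariant log resolution, so we may take $w$ invariant. Then $w(\psi)>(1-\delta)A(w)$ by \eqref{mult}.

We now rescale $w$ by a tangent line, as in \cite{XZ,DZ}. The function $f(\tau)=w(\hat\phi_\tau)$ is finite and convex on $(-\infty,\tau^+)$. Its right derivative $a$ at $\tau_1$ satisfies
$$a\geq\frac{f(\tau_1)-f(\tau_0)}{\tau_1-\tau_0}\geq\frac{A(w)}{4(\tau^+-\tau_0)} .$$
So $v=w/a$ has $A(v)\leq4(\tau^+-\tau_0)$ and $v(\hat\phi_\tau)\geq\tau-\tau_1+(1-\delta)A(v)$. Let $\tau_1\downarrow\ell$ and $\delta\downarrow0$.
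\end{proof}

\begin{prop}\label{rigidity}
Assume (6). Let $\phi$ be a ray with $\LL(\phi_t)\leq\ell t+C$ and $\E_g(\phi_t)\geq\ell t$ for all $t$. Then $\E_g(\phi_t)=\ell t$, and $\phi_t=\exp(t\xi/2)\cdot\phi_0+ct$ for some $\xi\in N_{\mathbb R}(Z)$ and $c\in\mathbb R$.
\end{prop}
\begin{proof}
\emph{Step 1. A limit valuation.} Take $v_j$ from Lemma \ref{find}. Along a nonprincipal ultrafilter, put $v(s)=\lim v_j(s)$ for sections $s$, and $\nu(\psi)=\lim v_j(\psi)$ for psh metrics $\psi$. By \eqref{TS}, $v(s)$ is finite for $s\ne0$. So $v$ is an invariant valuation, with $A(v)\leq\lim A(v_j)$.

The function $\nu$ is decreasing, is affine on convex combinations, and takes finite maxima to minima. Also $\nu(\frac1m\log|s|^2)=v(s)/m$. By \eqref{mult}, sections of $mp^*L\otimes\mathcal J(m\psi)$ satisfy $v(s)\geq m\nu(\psi)-C$. Hence \eqref{DX} gives
\begin{equation}\label{mass}
\int_X\MA(\psi)\leq\vol(v\geq x)\qquad\text{for all }x<\nu(\psi).
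\end{equation}
After subtracting $(\ell-A(v))t$ from $\phi_t$, we may assume that
$$\ell=A(v),\qquad\nu(\hat\phi_\tau)\geq\tau\quad\text{for }\tau<\tau^+ .$$

Call a psh path $\chi$ \emph{dominated} if for each $\epsilon>0$ there are finitely many psh metrics $\theta_i$, not necessarily invariant, and numbers $\tau_i\leq\nu(\theta_i)+\epsilon$, such that
$$\chi_t\leq\max_i(\theta_i+t\tau_i)\qquad\text{for all }t>0 .$$
The maximum of two dominated paths is dominated. The ray $\phi$ is dominated: use the pair $(\phi_0,0)$ and the pairs $(\hat\phi_{i\epsilon},(i+1)\epsilon)$ with $0\leq i\epsilon<\tau^+$.

\emph{Step 2. A dominated ray $\chi$ satisfies $\E'(\chi)\leq S(v)$.} By the minimax theorem,
$$\hat\chi_\tau\leq\max\Big\{\sum a_i\theta_i:\ a_i\geq0,\ \sum a_i=1,\ \sum a_i\tau_i\geq\tau\Big\}.$$
The maximum may be taken over the finitely many vertices of this polytope. So $\nu(\hat\chi_\tau)\geq\tau-\epsilon$ for every $\epsilon>0$. By \eqref{RWN} and \eqref{mass}, $\E'(\chi)\leq\int_0^\infty\vol(v\geq x)\,dx=S(v)$.

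\emph{Step 3. A dominated ray $\chi$ satisfies $\E_g'(\chi)\leq S_g(v)$.} Let $\F_m$ be the $\mathbb Z$-filtration generated by $\lfloor v\rfloor$ on $R_m$. Then $\E_g^\NA(\F_m)\leq S_g(v)$, and $\E^\NA(\F_m)\to S(v)$ by Fujita approximation \cite{BC,BJ}. Let $\chi^m$ be the Fubini--Study path of $\F_m$, shifted by a constant so that $\chi^m_0\leq\phi_0$. It is dominated, so $\max\{\chi,\chi^m\}$ is a dominated ray. By Proposition \ref{energy}(a), Lemma \ref{slope} and Step 2,
$$\E_g'(\chi)\leq\E_g'(\max\{\chi,\chi^m\})\leq\E_g^\NA(\F_m)+g_+\big(S(v)-\E^\NA(\F_m)\big).$$
Let $m\to\infty$.

\emph{Step 4. The equality case.} We now have $A(v)=\ell\leq\E_g'(\phi)\leq S_g(v)$. By (6), equality holds throughout and $v=\wt_\xi$. By \eqref{below}, $\E_g(\phi_t)=\ell t=tS_g(v)$.

Write $\phi_0=\frac1{m_0}\log\sum|e_i|^2$, with the $e_i$ eigenvectors of $Z$. The ray
$$\chi_t=\frac1{m_0}\log\sum_ie^{tv(e_i)}|e_i|^2=\exp(t\xi/2)\cdot\phi_0+ct$$
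is dominated. Moreover
$$\frac d{dt}\E_g(\chi_t)=\int(\langle\lambda,\xi\rangle+c)\,g\,d\DHm=S_g(v).$$
By Step 3 and \eqref{below},
$$\E_g(\max\{\phi_t,\chi_t\})\leq tS_g(v)=\E_g(\phi_t)=\E_g(\chi_t).$$
Proposition \ref{energy}(a) gives $\phi_t=\max\{\phi_t,\chi_t\}=\chi_t$.
\end{proof}

\subsection{Coercivity}
Let $d_Z(\phi)$ be the $d_1$-distance from $\phi$ to the set $Z\cdot\phi_0+\mathbb R$.

\begin{prop}\label{coercive}
Assume (6). Then $\DD_g$ is $Z$-invariant, and $\DD_g\geq\epsilon\,d_Z-C$ on $\mathcal E^1$ for some $\epsilon,C>0$.
\end{prop}
\begin{proof}
The functional $\LL$ is $Z$-invariant. For $\phi\in\mathcal H$ and $\xi\in N_{\mathbb R}(Z)$, the derivative of $\E_g(\exp(t\xi/2)\cdot\phi)$ is the constant $\int\langle\lambda,\xi\rangle g\,d\DHm$. Changing the sign of $\xi$, we may assume it is nonnegative. It then vanishes, by Proposition \ref{rigidity} with $\ell=0$. So $\DD_g$ is $Z$-invariant.

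Suppose the inequality fails. By (F1) there are $\phi^j\in\mathcal H$ with $\DD_g(\phi^j)\leq d_Z(\phi^j)/j-j$. Moving $\phi^j$ by $Z$ and by constants, we may assume that $r_j:=d_1(\phi_0,\phi^j)\leq d_Z(\phi^j)+1$. By (F4), $\DD_g$ is bounded on $d_1$-balls, so $r_j\to\infty$.

Let $(\phi^j_t)_{0\leq t\leq r_j}$ be the unit speed geodesic from $\phi_0$ to $\phi^j$. The triangle inequality gives $d_Z(\phi_t^j)\geq t-1$. By (F2), (F4) and Proposition \ref{energy},
$$\phi^j_t\leq\phi_0+Ct,\quad\E(\phi_t^j)\geq-t,\quad\E_g(\phi_t^j)=\ell_jt,\quad\LL(\phi_t^j)\leq\ell_jt+t/j+C,$$
with $\ell_j$ bounded. Pass to a subsequence with $\ell_j\to\ell$. By compactness and convexity in $t$, we may also assume that $\phi^j_t\to\phi_t$ in $L^1$ for every $t$, where $\phi$ is a psh path.

The first two bounds pass to the limit, so $\phi$ is a ray. Also $\LL(\phi_t)\leq\ell t+C$ by (F4), and $\E_g(\phi_t)\geq\ell t$ by upper semicontinuity. Proposition \ref{rigidity} gives $d_Z(\phi_t)=0$ and $\E_g(\phi_t)=\lim\E_g(\phi_t^j)$. Then $d_1(\phi_t^j,\phi_t)\to0$ by Proposition \ref{energy}(a). For $t=2$ this contradicts $d_Z(\phi^j_t)\geq1$.
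\end{proof}

\section{The stability criterion}

We return to the original group $G$.

\begin{proof}[Proof of Theorem \ref{main}]
The direction (5)$\Rightarrow$(6) is Proposition \ref{valuative}. The direction (2)$\Rightarrow$(3) follows from \eqref{MD}, and (4)$\Rightarrow$(5) is trivial.

The direction (6)$\Rightarrow$(1): We work with metrics invariant under the maximal compact subgroup of $\mathbb G$. By Proposition \ref{coercive}, $\DD_g$ has a $d_1$-bounded minimizing sequence. By (F4) and upper semicontinuity of $\E_g$, it has a minimizer $\phi$. For continuous invariant $u$,
$$\LL(\phi+tu)-\E_g(P(\phi+tu))\geq\DD_g(P(\phi+tu))\geq\DD_g(\phi),$$
with equality at $t=0$. Differentiating with Proposition \ref{energy}(c) shows that $\phi$ is a $g$-soliton.

The direction (6)$\Rightarrow$(2): Put $\J(\phi)=\sup(\phi-\phi_0)-\E(\phi)$. Proposition \ref{coercive} and (F2) give $\DD_g(\phi)\geq\epsilon'\inf_{\sigma\in Z}\J(\sigma\cdot\phi)-C$. For a $\mathbb G$-equivariant test configuration, Hisamoto's slope formula \cite{Hi,Li19} states that
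$$\lim_{t\to\infty}\frac1t\inf_{\sigma\in Z}\J(\sigma\cdot\phi_t^\F)=\inf_{\xi\in N_{\mathbb R}(Z)}\J^\NA(\F_\xi).$$
We conclude by Lemma \ref{slope} and \eqref{MD}.

The direction (3)$\Rightarrow$(5): Consider a $\mathbb G$-equivariant special test configuration with $\M_g^\NA=0$. Then $\inf_\xi\J^\NA(\F_\xi)=0$. Here $\J^\NA(\F_\xi)$ is the maximum minus the mean of $x+\langle\alpha,\xi\rangle$ over the moment polytope $\{(\alpha,x)\}$ of $Z\times\mathbb C^*$ acting on the variety $\mathcal X_0$. Since $Z$ acts faithfully, this function of $\xi$ is proper. So it vanishes at some $\xi$, and the polytope lies in a hyperplane $x+\langle\alpha,\xi\rangle=c$. The polytope is rational, so $\xi$ is rational and the test configuration is a product.

The direction (1)$\Rightarrow$(4): We follow Berman \cite{Be}. Let $\phi$ be a $g$-soliton, and take a $G$-equivariant test configuration. After a base change we may assume that $\mathcal X_0$ is reduced. Let $\phi_t$ be the associated geodesic ray starting from $\phi$ \cite{Be}. It is $K$-invariant and Lipschitz in $t$, and $\phi_t-\phi_t^\F$ is uniformly bounded.

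The function $\DD_g(\phi_t)$ is convex, and has slope $\DD_g^\NA(\F)$ at infinity by Lemma \ref{slope}. The right derivative of $\LL(\phi_t)$ at $t=0$ is $\int\dot\phi|_{t=0}\,\MA_g(\phi)$. By Proposition \ref{energy}(d), that of $\E_g(\phi_t)$ is not larger. Hence $\M_g^\NA\geq\DD_g^\NA\geq0$.

If $\M_g^\NA=0$, then $\DD_g(\phi_t)$ is constant, so $\LL(\phi_t)$ is affine. The equality case of Berndtsson's theorem (\cite{Bern}; \cite[Appendix C and the proof of Theorem 5.1]{BBEGZ}) gives $\phi_t=\exp(t\xi/2)\cdot\phi+ct$. Here $\xi$ lies in the Lie algebra of $\Aut(X,D)$, and $\sqrt{-1}\xi$ preserves $\phi$. The stabilizer of $\phi$ is compact, so $\xi$ is a real cocharacter of a torus.

By normality of $\mathcal X$, for $x\in\mathbb Z$ a section $s\in R_m$ lies in $\F^x$ if and only if $\sup|s|^2e^{-m\phi_t}=O(e^{-xt})$. So $\F^xR_m$ is the sum of the weight spaces with $\langle\alpha,\xi\rangle+mc\geq x$. Since $\mathcal X_0$ is reduced, $\ord_\F(s^k)=k\,\ord_\F(s)$ for all $k$. This forces the numbers $\langle\alpha,\xi\rangle+mc$ to be integers. Hence the test configuration is a product.

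Continuity of solitons was noted after Definition \ref{def-soliton}, and smoothness is Proposition \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spherical}]
We use the following standard facts; see \cite{Ti,GH} and \cite[Section 3]{LLW}. The measure $\DHm$ is proportional to $\pi\,d\lambda$. The group $Z=\Aut^0_G(X)$ is a torus that fixes every $G$-invariant valuation, and the $\wt_\xi$ form the linear part of $\mathcal V(G/H)$. There is a $B$-semi-invariant anticanonical section $s_0$ on $G/H$ of weight $\kappa_P$. It vanishes along every colour, and to order exactly one along every $G$-stable prime divisor of any embedding of $G/H$.

Regard $s_0$ as a section of $L$. The last fact says that $v(s_0)=A(v)$ for every $G$-invariant divisorial $v$. A highest weight vector $s\in R_m$ of weight $\lambda$ is $s_0^m$ times a rational function of weight $\lambda-m\kappa_P$. So $v(s)=mA(v)+\langle v,\lambda-m\kappa_P\rangle$. Summing with the coefficients \eqref{ci} and letting $m\to\infty$, we get
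$$\beta_g(v)=\langle-v,\mathbf b_g-\kappa_P\rangle .$$
The cone $\mathcal V(G/H)$ is rational polyhedral. So \eqref{bar} holds exactly when this function is nonnegative on its rational points and vanishes only on those in the linear part. Therefore (6) implies \eqref{bar}, and \eqref{bar} implies (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{always}]
Since $(X,D)$ is klt, the divisor of $s_0$ as a section of $L$ has a positive coefficient along every $B$-stable prime divisor. So $\kappa_P$ lies in the relative interior of $\Delta_+$. Hence $\kappa_P+{\rm RelInt}(-\mathcal V(G/H))^\vee$ meets this relative interior.

Invariant polynomials separate $K$-orbits, so they are dense in $C^0(\Delta_+)$. The barycenters $\mathbf b_g$ of the positive ones therefore form a dense convex subset of $\Delta_+$. Such a set contains the relative interior. Now apply Theorem \ref{spherical}.
\end{proof}

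\section{The $g$-modified Futaki invariant}

Let $X$, $T$ and $g$ be as in Theorem \ref{futaki}; here $g$ is not normalized. Fix a $T$-equivariant normal test configuration. For a function $f$ put $\Sigma_m(f)=\sum f(\alpha/m,x/m)$, where $(\alpha,x)$ runs over the weights of $T\times\mathbb C^*$ on $\gr_\F R_m$, with multiplicity. In \cite[Definition 2.3]{LLW}, ${\rm Fut}_g$ is defined by the expansion
\begin{equation}\label{expansion}
\frac{\Sigma_m\big(\frac12x\langle\alpha,\nabla g\rangle\big)-m\,\Sigma_m(xg)}{m\dim R_m}=F_0+{\rm Fut}_g\,m^{-1}+O(m^{-2}),
\end{equation}
provided that it holds. Modified K-polystability is defined with ${\rm Fut}_g$ in place of $\M_g^\NA$.

\begin{proof}[Proof of Theorem \ref{futaki}]
We may assume that $\gr_\F R$ is generated by weight vectors $y_1,\dots,y_N$ of degree $m_0$. Let $m_0p_1,\dots,m_0p_N$ be their weights. Take an initial ideal of the ideal of relations, and a Stanley decomposition of its standard monomials. This gives a basis of $\gr_\F R$ that is a finite disjoint union of sets of the form
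$$y^\beta\cdot\{\text{monomials in the }y_i,\ i\in I\},\qquad|I|\leq n+1 .$$
Let $m=km_0$ be large, and put $l=k-|\beta|$ and $p(z)=\sum z_ip_i$. Such a set contributes to $\Sigma_m(f)$ the sum
$$\sum_{z\in\mathbb N^I,\ |z|=l}f\Big(p(z/l)+\tfrac1k\big(p(\beta)-|\beta|\,p(z/l)\big)\Big).$$
Apply Taylor's formula, and then the Euler--Maclaurin formula on the standard simplex \cite{GS}. For smooth $f$ we obtain
$$\Sigma_m(f)=a_0(f)m^n+a_1(f)m^{n-1}+O(m^{n-2}).$$
The functionals $a_0$ and $a_1$ are linear, and bounded for the $C^1$-norm on the convex hull of the $p_i$. Thus \eqref{expansion} holds, and ${\rm Fut}_g$ is linear and $C^2$-continuous in $g$.

For polynomial $g$, \cite[Theorem 2.4 and the proof of Proposition 2.5]{LLW} give
\begin{equation}\label{FM}
c\,{\rm Fut}_g=\M_g^\NA+\sum_E(1-b_E^{-1})\,c_E,
\end{equation}
where $c>0$ is a normalizing constant independent of $g$. The right side is linear and $C^0$-continuous in $g$. By density, \eqref{FM} holds for all smooth $g$.

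If $g>0$, the last sum is nonnegative and vanishes exactly when $\mathcal X_0$ is reduced. A normalized base change makes $\mathcal X_0$ reduced, and multiplies $\M_g^\NA$ by its degree. So the two notions of polystability agree.
\end{proof}

\section{Appendix: Regularity of $g$-solitons}

\begin{prop}\label{smooth}
If $g$ is smooth, every $g$-soliton is smooth and strictly psh on $\Omega=X_{\rm reg}\setminus{\rm Supp}\,D$.
\end{prop}
\begin{proof}
The approximation scheme is that of \cite{BBEGZ,HL}. Extend $g$ to a smooth $K$-invariant function on $\mathfrak p^*$ lying between two positive constants, and put $h=\log g$. Let $p:Y\to X$ be an equivariant log resolution that is an isomorphism over $\Omega$. Put $\omega=p^*\omega_{\phi_0}$. Let $\omega_Y$ be an invariant K\"ahler form in the class of a $G$-linearized ample bundle.

\emph{Step 1. An equation with a unique solution.} Write the soliton as $\phi=\phi_0+u$, with $\int e^{-\phi}=1$. Then $w=u$ solves
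\begin{equation}\label{aux}
\MA_g(\phi_0+w)=e^{w-2u}e^{-\phi_0}=V^{-1}e^{w+\psi^+-\psi^-}\omega_Y^n .
\end{equation}
Here $\psi^\pm$ are invariant quasi-psh functions on $Y$ that are locally bounded on $\Omega$, and $e^{-\psi^-}\in L^q$ for some $q>1$. If $w$ is any continuous solution, Proposition \ref{energy}(d) applied in both directions gives $\int(w-u)(e^w-e^u)e^{-2u-\phi_0}\leq0$. So $w=u$.

By Demailly's regularization and averaging, choose smooth invariant $\psi^\pm_\epsilon\downarrow\psi^\pm$ with $dd^c\psi_\epsilon^\pm\geq-C\omega_Y$. Consider
\begin{equation}\label{auxe}
g(\mm_{\omega'})\,\omega'^n=e^{w+\psi_\epsilon^+-\psi_\epsilon^-}\omega_Y^n,\qquad\omega'=\omega+\epsilon\omega_Y+dd^cw>0 .
\end{equation}

\emph{Step 2. The Laplacian estimate.} Let $\xi_a$ be the vector fields on $Y$ given by a basis of $\mathfrak p$, and $\mm_a$ the components of $\mm_{\omega'}$. The Hamiltonian of $\xi_a$ for any invariant K\"ahler form attains its extrema at zeros of $\xi_a$. So by \eqref{moment}, $|\xi_af|$ is uniformly bounded for all smooth invariant $f$ with $dd^cf\geq-C\omega_Y$. Thus $\mm_a$, $\xi_aw$ and $\xi_a\psi^+_\epsilon$ are uniformly bounded.

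Put $Q={\rm tr}_{\omega'}\omega_Y$ and $\Box={\rm tr}_{\omega'}dd^c+\sum h_a(\mm)\xi_a$, where the subscripts of $h$ denote partial derivatives. The Chern--Lu inequality reads
$${\rm tr}_{\omega'}dd^c\log Q\geq Q^{-1}\langle{\rm Ric}(\omega'),\omega_Y\rangle_{\omega'}-CQ .$$
From \eqref{auxe} and \eqref{moment},
$${\rm Ric}(\omega')\geq-C'\omega_Y-\omega'-(C\omega_Y+dd^c\psi_\epsilon^+)+\sum h_a\mathcal L_{\xi_a}\omega'+\sum h_{ab}\,d\mm_a\wedge d^c\mm_b .$$
We pair the last three terms with $\omega_Y$. For a form $\theta\geq0$ we have $\langle\theta,\omega_Y\rangle_{\omega'}\leq Q\,{\rm tr}_{\omega'}\theta$. Next,
$$\langle\mathcal L_{\xi_a}\omega',\omega_Y\rangle_{\omega'}=-\xi_aQ+{\rm tr}_{\omega'}\mathcal L_{\xi_a}\omega_Y=-\xi_aQ+O(Q).$$
Finally, the $\omega'$-gradient of $\mm_a$ is a fixed multiple of $\xi_a$. So the pairing of the last sum with $\omega_Y$ is a fixed multiple of $\sum h_{ab}\langle\xi_a,\xi_b\rangle_{\omega_Y}$, which is bounded. Altogether,
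$$\Box(\log Q+\psi_\epsilon^+)\geq-C(Q+1+Q^{-1}).$$

Choose an invariant function $\rho=\delta\log|s|^2$ with $\omega+dd^c\rho\geq c\,\omega_Y$ for some $c>0$, where $s$ cuts out a $G$-invariant divisor with support $Y\setminus\Omega$. Since $s$ is semi-invariant, $\xi_a\rho$ is bounded. So $\Box(\rho-w)\geq cQ-C$ on $\Omega$. For large $N$, it follows that $Q\leq C$ at a maximum point of $\log Q+\psi_\epsilon^++N(\rho-w)$. Hence
\begin{equation}\label{C2}
\log Q\leq C+N\,{\rm osc}\,w-\psi_\epsilon^+-N\rho,
\end{equation}
with $C$ and $N$ independent of $\epsilon$. For fixed $\epsilon$ the same argument works with $\rho=0$, with constants depending on $\epsilon$.

\emph{Step 3. Solving \eqref{auxe}.} Fix $\epsilon$. Use the continuity method, deforming $\psi^+_\epsilon-\psi^-_\epsilon$ linearly to the function for which $w=0$ is a solution. The linearization is $\Box-1$, which is invertible on invariant functions. The maximum principle bounds $w$. Step 2 and the equation then show that $\omega'$ is uniformly equivalent to $\omega_Y$. So $w$ is bounded in $C^{1,\alpha}$, and $\omega'^n$ has a H\"older density. A psh solution of the Monge--Amp\`ere equation with bounded Laplacian and positive H\"older density is $C^{2,\alpha}$, with estimates \cite{Wa}. Schauder theory completes the argument and gives a smooth solution $w_\epsilon$.

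\emph{Step 4. The limit.} The total mass in \eqref{auxe} lies between two positive constants. This bounds $\sup w_\epsilon$ from below, and also from above by Jensen's inequality. So the densities are uniformly bounded in $L^q$, and $w_\epsilon$ is uniformly bounded by \cite{EGZ,DP}. By \eqref{C2} and \eqref{auxe}, $\omega'$ is uniformly equivalent to $\omega_Y$ on compact subsets of $\Omega$.

A subsequence of $w_\epsilon$ therefore converges in $C^{1,\alpha}_{\rm loc}(\Omega)$ to a bounded $\omega$-psh function $w$. It satisfies $g(\mm)(\omega+dd^cw)^n=e^{w+\psi^+-\psi^-}\omega_Y^n$ on $\Omega$, and its Monge--Amp\`ere measure does not charge $Y\setminus\Omega$. By (F5), $w$ is continuous. By Proposition \ref{energy}(c) and (d) it solves \eqref{aux}, so $w=u$. Thus $\omega_\phi$ is locally bounded above and below on $\Omega$. Applying \cite{Wa} and Schauder theory to the soliton equation shows that $\phi$ is smooth there.
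\end{proof}

\end{document}
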